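\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{$E_{11}$: Null directions and the borders between signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every signature that space-time can have in the cosets $E_{11}/H_{11}$, degenerate signatures included. The signatures that Keurentjes related by Weyl reflections describe open regions of a coset. At the remaining points the inverse metric has $t$ time-like, $s$ space-like and $z>0$ null directions. For each region we find exactly which triples $(t,s,z)$ occur on its boundary, both for the $M$-theory and for the IIB section, and for all $E_n$ with $n\geq3$. In eleven dimensions $z$ is never $1$, $2$ or $4$. The coset of $M$-theory contains 37 triples: the six known ones, those with $z=3$ and $t$ even, those with $z=5$ and $t\neq1,5$, and all those with $z\geq6$. Its IIB section contains 44. Every degenerate limit of ordinary Lorentzian supergravity inside the coset has $t=0$.
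\end{abstract}

\section{Introduction}

Time-like dualities make the signature of space-time depend on the description one chooses. Hull showed that they lead from $M$-theory in signature $(1,10)$ to the $M^*$- and $M'$-theories, in signatures $(2,9)$ and $(5,6)$, and to their mirror images \cite{Hull1,Hull2}.

In the $E_{11}$ proposal \cite{West1} the signature enters through signs in the denominator algebra $H_{11}$ \cite{EH1}. Keurentjes classified these signs up to Weyl reflections \cite{K1}. He found four orbits, describing six groups of theories, and one of the groups consists exactly of Hull's theories. The analysis was later extended to the type II theories and the finite-dimensional duality groups \cite{K2}, to other very extended algebras \cite{BHT,K3}, and to brane solutions \cite{CW}.

These results describe only part of the coset. When $H_{11}$ is non-compact the Borel gauge cannot be imposed everywhere, as was stressed in \cite{K3}. The problem is easy to see in the language of exceptional field theory \cite{HS,BKS}. A point of the coset is a generalized metric, and the inverse metric of space-time is its restriction to a subspace, the section. The restriction of an indefinite form can be degenerate. We will write its signature as $(t,s,z)$, where $z$ counts the null directions.

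Points with $z>0$ are of physical interest. The signature-changing domain walls of \cite{DHJV} are places where the ordinary metric breaks down, and non-relativistic limits of string and $M$-theory have a degenerate inverse metric by construction. In double field theory such backgrounds were classified by Morand and Park \cite{MP}. Among the exceptional groups, Berman, Blair and Otsuki treated $SL(5)$ in detail and found a special background for $E_8$ \cite{BBO}. Many more limits have been built from particular branes and brane intersections \cite{BGZ,BLOY1,BLOY2,LS}. We know of no determination of the possible $(t,s,z)$ for general $E_n$.

This paper gives that determination for all the cosets of \cite{K1}. For the coset of $M$-theory the complete answer in eleven dimensions is
\begin{equation}\label{Mlist}
\begin{array}{c|c|c|c|c}
z & 0 & 3 & 5 & 6,7,\dots,11\\ \hline
t & 1,2,5,6,9,10 & 0,2,4,6,8 & 0,2,3,4,6 & 0,1,\dots,11-z
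\end{array}
\end{equation}
with $s=11-t-z$. The first column is the list of \cite{K1}, which we prove to be complete at every point of the coset, and not only along a Weyl orbit. Our main result, Theorem \ref{border}, is finer than (\ref{Mlist}). It says which degenerate signatures are limits of which non-degenerate ones, for both sections and every $n\geq3$.

The tools in section \ref{tools} adapt the theory of Borel orbits on symmetric spaces, due to Matsuki \cite{Mat}, Springer \cite{Spr}, and Richardson and Springer \cite{RS}. Double coset decompositions of this kind for Kac-Moody groups are in \cite{KW,GHM}, and the finite-dimensional version of Lemma \ref{inertia} is in \cite{CFT}. We include proofs because we need to follow the signs over $\R$ in infinite dimensions. The new results are those of section \ref{main}.

\section{Definition and properties of the cosets}

\subsection{The lattice and the group}

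Fix $n\geq3$. We use the lattice familiar from del Pezzo surfaces \cite{INV}. It is the lattice $X$ with orthogonal basis $h,e_1,\dots,e_n$, where $\inp{h}{h}=-1$ and $\inp{e_a}{e_a}=1$. The simple roots of $E_n$ are
\begin{equation}
\alpha_i=e_i-e_{i+1}\quad(1\leq i<n),\qquad \alpha_0=e_{n-2}+e_{n-1}+e_n-h .
\end{equation}
Real roots have norm 2, and no root has a larger norm. We write $w_\beta$ for the reflection in a real root $\beta$, and $W$ for the Weyl group.

Let $\mathfrak g$ be the split real Kac-Moody algebra with Cartan subalgebra $X\otimes\R$. For $n\neq9$ it is $E_n$ plus a one-dimensional centre, which acts as an overall scaling. For each dominant $\lambda\in X$ there is an irreducible module $L(\lambda)$, with unit highest weight vector $v_\lambda$. It has a positive definite inner product $(\,,)$ for which the weight spaces are orthogonal and the Chevalley generators obey $x_{\alpha_i}^T=x_{-\alpha_i}$ \cite[\S11.7]{Kac}. The dominant weights generate $X$.

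Let $\Gamma$ be the Kac-Moody group generated on these modules by the torus $T=\mathrm{Hom}(X,\R^*)$ and the elements $u_\beta(a)=\exp(ax_\beta)$, with $\beta$ a real root. The $u_\beta(a)$ with $\beta>0$ generate $U$, and we put $B=TU$. The $u_{\pm\alpha_i}(a)$ generate a copy $G_i$ of $SL(2,\R)$. We use the following standard facts \cite{KP,Mar}, in which $N$ is the extension of $W$ by $T$.
\begin{itemize}
\item[(G1)] $\Gamma$ is the disjoint union of the sets $U^T\nu U$, with $\nu\in N$.
\item[(G2)] For $\nu\in N$ the group $U\cap\nu^{-1}U^T\nu$ is finite-dimensional and unipotent. In particular its elements have unique square roots in it.
\item[(G3)] $U=u_{\alpha_i}(\R)\ltimes U^i$, where $U^i$ is normalized by $G_i$ and contains $u_\beta(a)$ for all positive real roots $\beta\neq\alpha_i$.
\end{itemize}

The elements $\sigma\in\mathrm{Hom}(X,\pm1)\subset T$ will be called \emph{signs}. For a real root $\beta$ put
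\begin{equation}
K_\beta=x_\beta-x_{-\beta},\qquad k_\beta(\psi)=\exp(\psi K_\beta),\qquad \dot w_\beta=k_\beta(\pi/2).
\end{equation}
The signs and the $\dot w_{\alpha_i}$ generate a group $N_0$ of orthogonal operators, and $N=T^+\rtimes N_0$, where $T^+=\mathrm{Hom}(X,\R_{>0})$. We normalize each $x_\beta$ to be $N_0$-conjugate to $\pm x_{\alpha_i}$ for some $i$, with $x_{-\beta}=x_\beta^T$.

\subsection{Generalized metrics and sections}

A symmetric element $M=M^T$ of $\Gamma$ defines a form $M(u,v)=(u,Mv)$ on each $L(\lambda)$. We say that $M$ and $g^TMg$ are \emph{congruent}, or $B$-congruent if $g\in B$, and similarly for other subgroups. The coset of a sign $\sigma$ is
\begin{equation}
\cM_\sigma=\{g^T\sigma g:\ g\in\Gamma\}.
\end{equation}
The Lie algebra of the stabilizer of $\sigma$ is generated by the $x_{\alpha_i}-\sigma(\alpha_i)x_{-\alpha_i}$. Thus for $n=11$, apart from an overall positive scale, $\cM_\sigma$ is the coset $E_{11}/H_{11}$ of \cite{K1}, whose $\Z_2$-valued function $f$ is given by $\sigma(\alpha)=(-1)^{f(\alpha)}$. A root is called non-compact if $\sigma(\alpha)=-1$.

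We write $M_j\to M$ if all matrix elements converge in all $L(\lambda)$. There are countably many of them, so this topology is metrizable. Congruence by a fixed $g$ is continuous.

The momenta belong to the module $L(e_1)$ \cite{West2}. A section is a subspace $V\subset L(e_1)$ with an orthonormal basis $v_1,\dots,v_D$ of weights $\lambda_1,\dots,\lambda_D$, of one of two kinds.

For the \emph{$M$-section}, $D=n$ and $\lambda_a=e_a$.

For the \emph{IIB section}, $D=n-1$ and $\lambda_a=f_a$, where
\begin{equation}
f_a=e_a\ \ (a<D),\qquad f_D=h-e_{n-1}-e_n,\qquad k_1=h-e_n,\qquad k_2=h-e_{n-1}.
\end{equation}
These vectors form another basis of $X$. The $f_a$ are orthonormal and orthogonal to the $k_j$, and the $k_j$ are null with $\inp{k_1}{k_2}=-1$. In this basis the simple roots are $f_a-f_{a+1}$, $k_1-k_2$ and $\alpha_*=f_{D-1}+f_D-k_1$.

In both cases the roots $\lambda_a-\lambda_{a+1}$ form the gravity line. The restriction $M|_V$ is the inverse metric of space-time, up to a conformal factor, and $(t,s,z)$ are its numbers of negative, positive and zero eigenvalues. Restricting $\sigma$ to a translate $gV$ is the same as restricting $g^T\sigma g$ to $V$. So by letting $M$ run over $\cM_\sigma$ we also cover all choices of section in the orbit of $V$.

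Let $P$ be generated by $B$ and the $G_i$ of the gravity line, together with the $G_i$ of $k_1-k_2$ in the IIB case. It acts on $V$ as $GL(V)$, and so preserves $(t,s,z)$.

\subsection{The Weyl orbits}\label{weyl}

A sign $\sigma$ has a generalized signature $(t,s,\epsilon)$. Here $t$ and $s$ count the negative and positive values of $\eta_a=\sigma(\lambda_a)$. For the $M$-section $\epsilon=\sigma(h)$, which is the sign of the 4-form term of \cite{K1}. For the IIB section $\epsilon$ is the unordered pair $\sigma(k_1),\sigma(k_2)$, the signs of the two 3-form terms, so that $\epsilon\in\{++,+-,--\}$.

Write $\sigma(x)=(-1)^{\inp{y}{x}}$, with $y\in X$ determined modulo $2X$. The \emph{class} $c=\inp{y}{y}\bmod4$ is Weyl invariant. In the two bases it reads
\begin{equation}\label{class}
c=\begin{cases}t&\epsilon=+\\ t-1&\epsilon=-\end{cases}
\qquad\text{and}\qquad
c=\begin{cases}t&\epsilon=++\text{ or }+-\\ t+2&\epsilon=--.\end{cases}
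\end{equation}
We call $(0,D,+)$, $(D,0,-)$, $(0,D,++)$ and $(D,0,++)$ \emph{definite}, and all other generalized signatures indefinite. The definite ones describe the two signs that have no non-compact root, and these are fixed by $W$.

The remaining signs form four orbits, one for each $c$. To see this, use the $M$-section. The gravity line permutes the $\eta_a$. The reflection in $e_a+e_b+e_d-h$ does nothing if this root is compact, and otherwise reverses $\eta_a,\eta_b,\eta_d$ and $\epsilon$. It therefore links $(t,+)$ to $(t+1,-)$ for $1\leq t\leq n-2$, and $(t,-)$ to $(t+3,+)$ for $t\leq n-3$. Ordered by $t$, the indefinite signatures of one class thus form a connected chain. For $n=11$ these are the six groups of theories of \cite{K1}, and $M$-theory has $c=1$.

\section{Space-time signature from the generalized metric}\label{tools}

\subsection{Monomial form}

\begin{lemma}\label{mono}
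A symmetric $M\in U^T\nu U$ is $U$-congruent to $\nu$. It is $B$-congruent to a symmetric element of $N_0$ with the same image $w$ in $W$, and $w^2=1$.
\end{lemma}

By (G1), $\nu^T=\nu$, and hence $w^2=1$. After a $U$-congruence we have $M=\nu u$ with $u\in U$. Symmetry gives $u=\nu^{-1}u^T\nu$, so $u$ lies in the group of (G2). The anti-automorphism $x\mapsto\nu^{-1}x^T\nu$ preserves this group and fixes $u$, so it fixes $y=u^{1/2}$. Then $M=y^T\nu y$. Finally, write $\nu=a\nu_0$ with $a\in T^+$ and $\nu_0\in N_0$. Symmetry implies that $\nu_0$ is symmetric and commutes with $a$, so $\nu=a^{1/2}\nu_0a^{1/2}$. This proves the lemma.

Let $I_r$ be the set of simple roots orthogonal to $\lambda_1,\dots,\lambda_r$. Let $W_r$ be its Weyl group, and let $P_r$ be generated by $B$ and the $G_i$ with $\alpha_i\in I_r$. The weight $\lambda_1+\dots+\lambda_r$ is dominant, and its stabilizer in $W$ is $W_r$.

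The entry $\nu(v_a,v_b)$ is non-zero exactly when $w\lambda_b=\lambda_a$. Since $B$ is triangular on $V$, a $B$-congruence preserves the signs of the leading principal minors of $M|_V$. If the first $r$ minors are non-zero, it follows by induction that $w$ fixes $\lambda_1,\dots,\lambda_r$, so that $w\in W_r$.

\subsection{Non-degenerate signatures}\label{nondeg}

Suppose that $M|_V$ is non-degenerate, and diagonalize it with $P$. Then $w\in W_D$. For the $M$-section this means $w=1$. For the IIB section $w$ can only exchange $k_1$ and $k_2$. So $M$ is non-degenerate on the plane with weights $k_1,k_2$ in $L(k_1)$, and after diagonalizing it there we again have $w=1$. In both cases $M$ is $P$-congruent to a sign.

The generalized signature of this sign can be read from $M$ on the $P$-invariant subspaces $V$ and $\R v_h$, or $V$ and the plane just mentioned. We call the $P$-congruence class of the sign the \emph{region} $\cR(t,s,\epsilon)$.

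We will need one refinement. If the first $r$ leading minors of $M|_V$ are non-zero, the Gram-Schmidt procedure performs the diagonalization within $P_r$. The minors then fix $\eta_1,\dots,\eta_r$.

\begin{lemma}\label{inertia}
Two signs are congruent under $\Gamma$ if and only if they are related by $W$.
\end{lemma}

One direction follows from $\dot w_\beta^T\sigma\dot w_\beta=w_\beta\sigma$. For the other, fix a strictly dominant $\rho$, and call $M$ generic if $M(v_\rho,v_\rho)\neq0$. By Lemma \ref{mono} a generic $M$ equals $u^T\tau u$ with $u\in U$ and $\tau\in T$. It defines the sign $\sigma_M=\mathrm{sgn}\,\tau$, which for dominant $\lambda$ is given by $\sigma_M(\lambda)=\mathrm{sgn}\,M(v_\lambda,v_\lambda)$.

Suppose that $g^T\sigma g=\sigma'$. Write $g$ as an element of $T$ followed by factors $u_{\pm\alpha_i}(a_j)$, and apply the factors one at a time. At each stage $M(v_\rho,v_\rho)$ is a polynomial in the $a_j$ which is non-zero at $a=0$. We can therefore perturb the $a_j$ so that every stage is generic. A small perturbation does not change the final sign $\sigma'$, since finitely many dominant weights determine it.

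Factors in $B$ do not change $\sigma_M$. For a factor $x=u_{-\alpha_i}(a)$, (G3) gives $ux=yu'$ with $y\in G_i$ and $u'\in U$. If $(y_1,y_2)$ is the first column of $y$, an $SL(2)$ computation gives
\begin{equation}
(x^TMx)(v_\lambda,v_\lambda)=\tau(\lambda)\left(y_1^2+\tau(\alpha_i)^{-1}y_2^2\right)^{\inp{\lambda}{\alpha_i}} .
\end{equation}
If the bracket is positive, $\sigma_M$ is unchanged. If it is negative, then $\sigma_M(\alpha_i)=-1$, and $\sigma_M$ is replaced by $w_{\alpha_i}\sigma_M$. Hence $\sigma'\in W\sigma$, as claimed.

There are thus exactly six cosets: two definite ones, and one indefinite coset $\cM_c$ for each $c\in\Z_4$. The regions in $\cM_c$ are those whose generalized signature is indefinite and of class $c$.

\subsection{Frames of non-compact roots}

A \emph{frame} for $\sigma$ is a set $F$ of mutually orthogonal, positive, non-compact real roots. The sum and difference of two such roots have norm 4, so their $SL(2)$ subgroups commute. Define
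\begin{equation}
\nu(\sigma,F)=\sigma\prod_{\beta\in F}\dot w_\beta .
\end{equation}
Whenever $\nu$ anticommutes with $K_\beta$ we have
\begin{equation}\label{cayley}
k_\beta(\psi)^T\,\nu\,k_\beta(\psi)=\nu\,k_\beta(2\psi).
\end{equation}
Taking $\psi=\pi/4$ shows that $\nu(\sigma,F)$ lies in $\cM_\sigma$.

\begin{lemma}\label{normal}
Every point of $\cM_{\sigma_0}$ is $B$-congruent to some $\nu(\sigma,F)$ with $\sigma\in W\sigma_0$.
\end{lemma}

By Lemmas \ref{mono} and \ref{inertia} it suffices to show that every symmetric $\nu\in N_0\cap\cM_{\sigma_0}$ is of the form $\nu(\sigma,F)$. We use induction on the dimension of the $(-1)$-eigenspace of $w$. If $w=1$, then $\nu$ is a sign. Otherwise consider the positive real roots with $w\beta=-\beta$. For each of them $\nu$ either commutes or anticommutes with $K_\beta$.

Suppose that it anticommutes with one of them. By (\ref{cayley}), $\nu'=\nu\dot w_\beta^{-1}$ is congruent to $\nu$. The $(-1)$-eigenspace of $ww_\beta$ is the part of that of $w$ orthogonal to $\beta$. By induction $\nu'=\nu(\sigma,F)$, and $F$ is orthogonal to $\beta$. Since $\nu'$ anticommutes with $K_\beta$, we have $\sigma(\beta)=-1$. Thus $\nu=\nu(\sigma,F\cup\{\beta\})$.

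It remains to exclude that $w\neq1$ and $\nu$ commutes with all these $K_\beta$. By Richardson's theorem \cite{Ric}, every involution of $W$ is conjugate to the longest element of a finite standard parabolic subgroup $W_I$, acting as $-1$ on the span of $I$. Conjugating by $N_0$, we may assume that $w$ is this element.

Let $\mathfrak k$ be the fixed algebra of the involution $\theta(x)=-\nu x^T\nu^{-1}$. It preserves the forms defined by $\nu$. By assumption it contains $x_{\pm\beta}$ for all roots $\beta$ in the span of $I$. Any other positive root $\gamma$ has $w\gamma>0$, and $\theta$ maps $\mathfrak g_{-\gamma}$ to $\mathfrak g_{w\gamma}$. Therefore $\mathfrak g=\mathfrak k+\mathfrak b$, with $\mathfrak b$ the Borel subalgebra.

By the Poincar\'e-Birkhoff-Witt theorem, the $\mathfrak g$-module generated by $v_\rho\otimes v_\rho$ is then already generated by $\mathfrak k$. The $\mathfrak k$-invariant functional $\nu(\cdot,\cdot)$ vanishes on $v_\rho\otimes v_\rho$, because $w\rho\neq\rho$. So it vanishes on the whole module, and $\nu(gv_\rho,gv_\rho)=0$ for all $g\in\Gamma$. This is impossible if $\nu$ is congruent to a sign, and the lemma follows.

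\subsection{Two ways of taking a limit}\label{limits}

Let $\overline\cR$ be the closure of a region, and suppose that it contains $\nu=\nu(\sigma,F)$. The set $\overline\cR$ is invariant under $B$-congruence. We describe two ways of finding further points in it. Both use the Gauss decomposition
\begin{equation}\label{gauss}
k_\beta(\psi)=u_{-\beta}(-\tan\psi)\,\beta^\vee(\cos\psi)\,u_\beta(\tan\psi),\qquad0\leq\psi<\pi/2,
\end{equation}
where $\beta^\vee(a)\in T$ acts on the weight $\lambda$ as $a^{\inp{\lambda}{\beta}}$.

\emph{Adding a root.} Let $\beta$ be a positive non-compact real root orthogonal to $F$. Then $\nu$ anticommutes with $x_{\pm\beta}$ and commutes with $\beta^\vee(a)$, so
\begin{equation}\label{add}
\nu\,k_\beta(\psi)=u_\beta(\tan\psi)^T\,\nu\,\beta^\vee(\cos\psi)\,u_\beta(\tan\psi).
\end{equation}
This is $B$-congruent to $\nu$. Letting $\psi\to\pi/2$ gives $\nu(\sigma,F\cup\{\beta\})\in\overline\cR$. Together with Lemma \ref{normal}, this shows that \emph{every point of a coset lies in the closure of one of its regions.}

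\emph{Raising a root.} Let $\alpha$ be a simple root with $\inp{\alpha}{\beta}<0$ for one $\beta\in F$, and orthogonal to the rest of $F$. Then $w\alpha=\alpha-\inp{\alpha}{\beta}\beta$ is positive and differs from $\alpha$. By (G3),
\begin{equation}
u_{-\alpha}(a)^T\nu\,u_{-\alpha}(a)=\big[u_\alpha(a)\,u_{-w\alpha}(\pm a)\,u_\alpha(-a)\big]\,\nu\,u_{w\alpha}(\pm a)\ \in\ U^T\nu U .
\end{equation}
By Lemma \ref{mono} and (\ref{gauss}), $k_\alpha(\psi)^T\nu k_\alpha(\psi)$ is therefore $B$-congruent to $\nu$ for $\psi<\pi/2$. In the limit we get $\dot w_\alpha^{-1}\nu\dot w_\alpha\in\overline\cR$.

This point has the form $\nu(\sigma',F')$, where $F'$ is $F$ with $\beta$ replaced by the higher root $\gamma=w_\alpha\beta$. The sign $\sigma'$ is $w_\alpha\sigma$ or $w_\gamma w_\alpha\sigma$. The second possibility arises if conjugation produces $\dot w_\gamma^{-1}=\gamma^\vee(-1)\dot w_\gamma$ in place of $\dot w_\gamma$. In a connected diagram of finite type, repeated raising ends at the highest root.

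\section{$E_{11}$ and degenerate signatures}\label{main}

\subsection{The rule for null directions}

In a degenerate limit some of the directions of a region become null. Whether this can happen depends only on the generalized signature $(t',s',\epsilon)$ of those directions, regarded as a space-time of dimension $z=t'+s'$. Let $c'$ be its class, computed from (\ref{class}). We call $(t',s',\epsilon)$ \emph{collapsible} if it is indefinite and appears in the following list:
\begin{equation}\label{coll}
\begin{array}{l|l|l|l}
M\text{-section} & z=3,\ c'\text{ odd} & z=5,\ c'\neq0 & z\geq6\\ \hline
\text{IIB section} & z=2,\ c'\neq3 & z=3,\ c'\in\{1,2\} & z\geq4
\end{array}
\end{equation}

\begin{theorem}\label{border}
Let $n\geq3$ and $z>0$. The closure of the region $\cR(t_0,s_0,\epsilon)$ contains a point of signature $(t,s,z)$ if and only if $t\leq t_0$, $s\leq s_0$, and $(t_0-t,\,s_0-s,\,\epsilon)$ is collapsible.
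\end{theorem}

We prove the two directions in the next two subsections. Throughout, $r=t+s$, and once the first $r$ directions are fixed we renumber the last $z$ as $1,\dots,z$. The diagram $I_r$ is then that of $E_z$ for the $M$-section (if $z\geq3$), and that of $E_{z+1}$ for the IIB section (if $z\geq2$).

\subsection{Signatures that cannot occur}

Let a point of signature $(t,s,z)$ lie in the closure of $\cR=\cR(t_0,s_0,\epsilon)$. By a $P$-congruence and Lemma \ref{mono} we may take it to be some $\nu\in N_0$ with
\begin{equation}\label{diag}
\nu|_V=\mathrm{diag}(\eta_1,\dots,\eta_r,0,\dots,0).
\end{equation}
Its image $w$ lies in $W_r$. The zero block says that
\begin{equation}\label{star}
w\text{ maps none of the last $z$ weights $\lambda_a$ to a weight of $V$.}
\end{equation}

Take $M_j\in\cR$ with $M_j\to\nu$. For large $j$ the first $r$ leading minors of $M_j|_V$ have the same signs as those of $\nu|_V$. By subsection \ref{nondeg}, these $M_j$ are $P_r$-congruent to a fixed sign $\sigma$ whose first $r$ entries are $\eta_1,\dots,\eta_r$. Hence $t\leq t_0$ and $s\leq s_0$, and the last $z$ directions of $\sigma$ have $(t',s')=(t_0-t,s_0-s)$.

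For dominant $\lambda$, let $Y_\lambda\subset L(\lambda)$ be the irreducible module of $I_r$ generated by $v_\lambda$. It is preserved by $P_r$, and in particular by $\nu$. So on $Y_\lambda$ the form $\nu$ is non-degenerate, and is a limit of forms congruent to $\sigma$. This has two consequences.
\begin{itemize}
\item[(a)] If $\sigma$ is definite on $Y_\lambda$, then $\nu$ is semi-definite and non-degenerate there, and hence definite.
\item[(b)] If $Y_\lambda$ is finite-dimensional, then $\nu$ and $\sigma$ have the same signature on it.
\end{itemize}

Suppose that $(t',s',\epsilon)$ is definite. Then all roots of $I_r$ are compact, so $\sigma$ is definite on every $Y_\lambda$. Take for $\lambda$ the sum of the first $r+1$ weights of $V$. By (\ref{star}) $w\lambda\neq\lambda$, so $\nu(v_\lambda,v_\lambda)=0$, which contradicts (a). It remains to derive the conditions (\ref{coll}) for small $z$.

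We begin with the $M$-section.

\emph{$z=1,2$.} The group $W_r$ only permutes the $e_a$, so (\ref{star}) fails.

\emph{$z=3$.} Here $W_r=S_3\times\langle w_{\alpha_0}\rangle$, and by (\ref{star}) $w$ involves $w_{\alpha_0}$. The space $Y_h$ has the two weights $h$ and $h-\alpha_0$, and $\nu(v_h,v_h)=0$. By (a), $\sigma(\alpha_0)=-1$. This says that $c'$ is odd.

\emph{$z=4$.} Here $W_r=S_5$, and the permutations of the $e_a$ form a point stabilizer $S_4$. There are two double cosets of $S_4$, represented by $1$ and $w_{\alpha_0}$. Both representatives fix $e_1$, so (\ref{star}) fails.

\emph{$z=5$.} Here $I_r=D_5$. The space $Y_{h-e_5}$ is the vector representation, with the five pairs of weights
\begin{equation}
h-e_a,\qquad 2h-\sum_{b\neq a}e_b .
\end{equation}
An element of $W_r$ permutes the pairs, and sends 0, 2 or 4 weights of the first kind to the second kind. In the first two cases it lies in $S_5$ or $S_5w_{\alpha_0}S_5$, and (\ref{star}) fails because $w_{\alpha_0}$ fixes $e_1$. So $w$ sends four of them to the second kind, and their weight vectors span a totally null subspace for $\nu$. By (b), $\sigma$ has at least four eigenvalues of each sign on $Y_{h-e_5}$.

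These eigenvalues are $\epsilon\eta_a$ and $\eta_a\prod_b\eta_b$. If $c'=0$, then $(t',\epsilon)$ is $(0,+)$, $(4,+)$, $(1,-)$ or $(5,-)$. In each case $\epsilon=\prod_b\eta_b$, so the two signs occur $2t'$ and $2s'$ times. One of these numbers is at most 2. Hence $c'\neq0$.

We turn to the IIB section.

\emph{$z=1$.} The group $W_r$ fixes all $f_a$, so (\ref{star}) fails.

\emph{$z=2$.} Here $W_r=S_2\times S_3$, where $S_2$ permutes the $f_a$, and $S_3$ permutes the weights $k_1$, $k_2$, $k_1+k_2-f_1-f_2$ of $Y_{k_1}$. By (\ref{star}) $w$ moves one of these weights, so $\nu$ has a null vector in $Y_{k_1}$. By (a) we cannot have $\sigma(k_1)=\sigma(k_2)=\eta_1\eta_2$. Besides the definite cases this excludes $(1,1,--)$, which is the only case with $c'=3$.

\emph{$z=3$.} Here $W_r=S_5$ permutes the five weights $k_1$, $k_2$, $k_1+k_2-f_a-f_b$ of $Y_{k_1}$. The subgroup $S_2\times S_3$ preserving $\{k_1,k_2\}$ permutes the $f_a$. If $w\{k_1,k_2\}$ meets $\{k_1,k_2\}$, then $w$ lies in the double coset of $1$ or of $w_{\alpha_*}$. Both fix $f_1$, so (\ref{star}) fails. Hence the plane of $k_1,k_2$ is totally null, and by (b) $\sigma$ has at least two eigenvalues of each sign.

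The eigenvalues are $\sigma(k_1)$, $\sigma(k_2)$ and $\sigma(k_1)\sigma(k_2)\eta_a\eta_b$. For $\epsilon=++$ or $+-$ the condition gives $t'\in\{1,2\}$, and for $\epsilon=--$ it gives $t'\in\{0,3\}$. These are exactly the cases with $c'\in\{1,2\}$.

This proves that the conditions of the theorem are necessary.

\subsection{Signatures that do occur}

Now let $(t',s',\epsilon)$ be collapsible. Choose a sign $\sigma$ in the region whose first $r$ directions have signature $(t,s)$. We are free to order the last $z$ directions as we like.

We apply the two operations of subsection \ref{limits}, using only roots in the span of $I_r$. This gives points $\nu(\sigma',F)\in\overline\cR$ with $\sigma'\in W_r\sigma$, which still act on $v_1,\dots,v_r$ by $\eta_1,\dots,\eta_r$. Write the roots as
\begin{equation}
\beta=\sum_am_ae_a-dh\qquad\text{or}\qquad\beta=\sum_am_af_a-pk_1-qk_2 .
\end{equation}
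Inspection of the simple roots shows that $\sum m_a=3d$ and $\sum m_a=2(p+q)$, respectively.

Call $\beta$ a \emph{brane root} if all of $m_a$ and $d$, or all of $m_a,p,q$, are non-negative. Suppose that $F$ consists of brane roots, and that each of the $z$ directions has $m_a>0$ in at least one of them. We then say that $F$ \emph{covers}. In that case $w\lambda_a=\lambda_a-\sum_{\beta\in F}m_a(\beta)\beta$ has a non-zero component along $h$, or along the $k_j$. So (\ref{star}) and (\ref{diag}) hold, and the point has signature $(t,s,z)$. Our task is thus to reach a covering frame.

\emph{The cases with a condition on $c'$.} Here adding roots is enough.
\begin{itemize}
\item $M$-section, $z=3$. Take $e_1+e_2+e_3-h$, which is non-compact for odd $c'$.
\item $M$-section, $z=5$. Take $e_1+e_2+e_3-h$ and $e_1+e_4+e_5-h$. For $\epsilon=+$ both are non-compact if the time-like directions are $\{1\}$, $\{2,4\}$, $\{1,2,3\}$ or all five. For $\epsilon=-$ take the same sets as the space-like directions. These are all the cases with $c'\neq0$.
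\item IIB section, $z=2$. Take $f_1+f_2-k_j$. It is non-compact for some $j$ unless $\sigma(k_1)=\sigma(k_2)=\eta_1\eta_2$.
\item IIB section, $z=3$. Take $f_1+f_2-k_1$ and $f_1+f_3-k_2$. Both are non-compact if $\eta_2=-\eta_1\sigma(k_1)$ and $\eta_3=-\eta_1\sigma(k_2)$. The two choices of $\eta_1$ give all the cases with $c'\in\{1,2\}$.
\end{itemize}

In all other cases we use only that $(t',s',\epsilon)$ is indefinite. Some simple root of $I_r$ is then non-compact. We add it, and raise it.

\emph{$M$-section with $z=6$, and IIB section with $z=4$.} Raising ends at the highest root of $E_6$ or $D_5$. This is $e_1+\dots+e_6-2h$ or $f_1+\dots+f_4-k_1-k_2$, and it covers.

\emph{$M$-section with $z=7$, and IIB section with $z=5$.} The highest root $\gamma$ of $E_7$ or $E_6$ is given by the same expressions, and misses the last direction. We reach $\nu(\sigma',\{\gamma\})$, with $\sigma'(\gamma)=-1$. Now observe that
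\begin{align}
\gamma+(e_1-e_2)+(e_3-e_4)+(e_5-e_6)&=2(e_1+e_3+e_5-h),\\
\gamma+(f_1-f_2)+(f_3-f_4)+(k_1-k_2)&=2(f_1+f_3-k_2),
\end{align}
in the two cases. So at least one of the three simple roots in brackets is non-compact for $\sigma'$. It is orthogonal to $\gamma$, and we add it. The simple roots of $I_r$ orthogonal to $\gamma$ form a connected diagram, $D_6$ or $A_5$. Within it we raise the new root to the highest root, which is $e_1+e_2+e_7-h$ or $f_1+f_5-k_2$. The frame now covers.

\emph{$M$-section with $z\geq8$.} If the first root is $\alpha_0$, it is a brane root. Otherwise we raise it along the gravity line to $e_1-e_z$, and then with $\alpha_0$ to a brane root. Given a brane root $\beta$, raising along the gravity line sorts its coefficients into $m_1\geq\dots\geq m_z$. If $m_z=0$, then
\begin{equation}
\inp{\beta}{\alpha_0}=m_{z-2}+m_{z-1}-d\leq\frac{6d}{z-1}-d<0 .
\end{equation}
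So we can raise with $\alpha_0$, which increases $d$ and the last three $m_a$. The result is a brane root with fewer vanishing $m_a$. After finitely many steps it covers.

\emph{IIB section with $z\geq6$.} If the first root is not $\alpha_*$, we either raise it to $f_1-f_z$, or it is $k_1-k_2$. In both cases raising with $\alpha_*$ gives a brane root. Raising along the gravity line and with $k_1-k_2$ arranges $m_1\geq\dots\geq m_z$ and $q\geq p$. If $m_z=0$, then
\begin{equation}
\inp{\beta}{\alpha_*}=m_{z-1}-q\leq\frac{4q}{z-1}-q<0 .
\end{equation}
Raising with $\alpha_*$ gives a brane root with fewer vanishing $m_a$, and we finish as before.

This completes the proof of Theorem \ref{border}.

\subsection{All signatures in a coset}

\begin{theorem}\label{coset}
The definite cosets contain no degenerate points. For $n\geq3$, the degenerate signatures $(t,s,z)$ with $t+s+z=D$ that occur in $\cM_c$ are exactly the following, with congruences taken modulo 4:
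\[
\begin{array}{l|l|l|l}
M\text{-section} & z=3,\ t-c\text{ odd} & z=5,\ t\not\equiv c & z\geq6,\text{ any }t\\ \hline
\text{IIB section} & z=2,\ t\not\equiv c+1 & z=3,\ t\equiv c-1,\,c-2 & z\geq4,\text{ any }t
\end{array}
\]
\end{theorem}

Every point of a coset lies in the closure of one of its regions. A definite region has no collapsible part. For a region of class $c$, (\ref{class}) gives $c'=c-t$, so (\ref{coll}) implies the stated conditions.

Conversely, every value of $c'$ allowed by (\ref{coll}) is taken by a collapsible signature. For the $M$-section take $\epsilon=+$ and $t'\in\{1,2,3,4\}$ congruent to $c'$. For the IIB section take $\epsilon=+-$ and $t'\in\{0,1,2,3\}$ congruent to $c'$. The signature $(t+t',s+s',\epsilon)$ is then indefinite and of class $c$, so its region lies in $\cM_c$. The points constructed in the previous subsection lie in the same coset, and the theorem follows.

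\subsection{Signatures compatible with $M$-theory}

For $n=11$ and $c=1$ we obtain the list (\ref{Mlist}), which has $6+5+5+21=37$ entries. The IIB section of the same coset has the $5+7+4+28=44$ signatures
\begin{equation}
\begin{array}{c|c|c|c|c}
z & 0 & 2 & 3 & 4,5,\dots,10\\ \hline
t & 1,3,5,7,9 & 0,1,3,4,5,7,8 & 0,3,4,7 & 0,1,\dots,10-z
\end{array}
\end{equation}
The first column is again Hull's list \cite{Hull2}.

Theorem \ref{border} also shows how the regions fit together. In eleven dimensions each signature with $z=3$ borders exactly two of them:
\begin{equation}
\begin{array}{c|c}
(t,s,z)&\text{regions}\\ \hline
(0,8,3)&(1,10,+),\ (2,9,-)\\
(2,6,3)&(2,9,-),\ (5,6,+)\\
(4,4,3)&(5,6,+),\ (6,5,-)\\
(6,2,3)&(6,5,-),\ (9,2,+)\\
(8,0,3)&(9,2,+),\ (10,1,-)
\end{array}
\end{equation}
So membrane borders join the six theories into a chain, as one expects from the domain walls of \cite{DHJV}.

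For the ordinary Lorentzian region $\cR(1,10,+)$, a limit with $t=1$ would require $(0,z,+)$ to be collapsible, but this signature is definite. The signature $(1,z-1,+)$ has $c'=1$. Therefore \emph{the degenerate limits of ordinary eleven-dimensional supergravity in the coset have precisely the signatures}
\begin{equation}\label{lor}
(0,11-z,z),\qquad z=3,5,6,7,8,9,10,11 .
\end{equation}
In the same way, those of the ordinary IIB region $\cR(1,9,++)$ have precisely the signatures $(0,10-z,z)$ with $2\leq z\leq10$.

\subsection{The other cosets}

For the other three indefinite cosets of $E_{11}$, the values of $t$ on the $M$-section are
\begin{equation}
\begin{array}{c|c|c|c|c}
 & z=0 & z=3 & z=5 & z\geq6\\ \hline
c=3 & 0,3,4,7,8,11 & 0,2,4,6,8 & 0,1,2,4,5,6 & \text{any}\\
c=0 & 1,4,5,8,9 & 1,3,5,7 & 1,2,3,5,6 & \text{any}\\
c=2 & 2,3,6,7,10 & 1,3,5,7 & 0,1,3,4,5 & \text{any}
\end{array}
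\end{equation}
The last two rows are exchanged by $t\leftrightarrow s$. This is as it should be, because in \cite{K1} these two groups of theories share one denominator algebra. The column $z=5$ alone distinguishes all four indefinite cosets.

\section{Relation to non-relativistic limits}

Orthogonality of real roots is the algebraic form of the intersection rules for extremal branes \cite{EH2}. Frames of brane roots therefore describe intersecting branes, and our limits can be compared with those built from such configurations.

Let $F$ be a frame of brane roots for $\sigma$. By (\ref{add}), the family $\sigma\prod_{\beta\in F}k_\beta(\psi)$ has a potential $\tan\psi$ along each brane. Its restriction to $V$ is diagonal, with entries
\begin{equation}
\eta_a\,(\cos\psi)^{\sum_{\beta\in F}m_a(\beta)} .
\end{equation}
As $\psi\to\pi/2$ the potentials diverge and the inverse metric degenerates along the world-volumes, while the generalized metric stays finite and invertible.

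A single membrane gives $z=3$, the signature of the membrane Newton-Cartan geometry of \cite{BBO,BGZ}. Two membranes sharing only the time direction give $z=5$, as in the multicritical limit of \cite{BLOY1,BLOY2}. For the rest of (\ref{lor}), let direction 1 be time-like and take
\begin{equation}
F=\{e_1+\dots+e_6-2h\}\cup\{e_1+e_{1+i}+e_{6+i}-h:\ 1\leq i\leq j\},\qquad0\leq j\leq5 .
\end{equation}
This is a five-brane with $j$ membranes, each meeting it along a different string, and it gives $z=6+j$. The intersection with $j=1$ is among those studied in \cite{LS}. Hence every signature in (\ref{lor}) is reached with the metric, the 3-form and the 6-form alone. Theorem \ref{border} shows that the infinitely many higher fields of $E_{11}$ produce no further ones.

All the signatures (\ref{lor}) are of Galilean type, since the time direction is among those that become null. A Carrollian limit keeps it in the inverse metric. Inside the coset this requires a region with a wrong-signed form field or a second time. For example, $\cR(1,9,+-)$ has limits $(1,9-z,z)$ exactly for $z=2$ and $4\leq z\leq9$. This agrees with \cite{BLOY1}, where the Carrollian limits are associated with the Euclidean branes of the type II$^*$ theories.

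\section{Discussion and conclusions}

We have shown that the signatures of \cite{K1} are the open regions of the cosets $E_{11}/H_{11}$, and have found all the signatures on their borders. The answer depends on the class $c\in\Z_4$, and on a short list of exceptions for at most five null directions. These exceptions come from the finite-dimensional groups up to $Spin(5,5)$. For $z=5$ the mechanism is the one that ties the number of null directions to the signature of the local Lorentz groups in \cite{MP}. Beyond these exceptions, the only obstruction is that a definite set of directions cannot collapse.

Our results are algebraic, and concern the generalized metric at one point of space-time. We have not asked whether each limit has consistent field equations or a supersymmetric completion. Backgrounds with the same $(t,s,z)$ can also be inequivalent under $P$. Lemma \ref{normal} gives a representative for each of them, but we have not listed the equivalence classes.

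Finally, $\Gamma$ may have symmetric elements that are not congruent to any sign. They would be the analogues of the backgrounds with $n\neq\bar n$ in \cite{MP}, and of the $E_8$ background of \cite{BBO}, and they lie outside the cosets considered here. Our exclusion of $z=1,2,4$ for the $M$-section, and of $z=1$ for the IIB section, used only Lemma \ref{mono} and (\ref{star}), so it applies to them as well.

\end{document}
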